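\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\GKdim{GKdim}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\cO{\mathcal O}
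\newcommand\cR{\mathcal R}
\newcommand\tensor{\otimes}
\newcommand{\p}{{\sf p}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Auslander's Theorem for reductive groups]{Auslander's Theorem for reductive group actions on noncommutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected reductive group $G$ act on a Cohen-Macaulay quantum polynomial ring $A$. We determine exactly when Auslander's Theorem holds for this action: it holds if and only if, outside a subset of codimension two, the points of $A_1^*$ have closed orbit and trivial stabilizer. The answer thus depends on the representation $A_1$ and not on the relations of $A$, which is false for finite groups. The condition is also sufficient for coactions of quantum groups, and we apply this to quantum Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

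We work over an algebraically closed field $\kk$ of characteristic zero. When a group $G$ acts on a graded algebra $A$, it is natural to ask how much of the action can be recovered from modules over the ring of invariants $A^G$. For finite groups acting on polynomial rings, the answer is a theorem that underlies the McKay correspondence.

\begin{thm}[Auslander \cite{A}]
Let $G \leq \GL_n(\kk)$ be a finite group without reflections and let $A=\kk[x_1,\dots,x_n]$. Then the natural map $A\#G \to \End_{A^G}(A)$ is an isomorphism.
\end{thm}

Much work has gone into extending this result to Artin-Schelter (AS) regular algebras. Bao, He, and Zhang \cite[Theorem 0.3]{BHZ} showed that, for Cohen-Macaulay algebras, the map is an isomorphism exactly when an invariant called the pertinency is at least two. Gaddis, Kirkman, Moore, and Won \cite{GKMW} verified this for all permutation actions on $\kk_{-1}[x_1,\dots,x_n]$. Recently, Li and Zhu \cite{LZ} bounded the pertinency of any finite group below by its reflection number, and Sciandra \cite{Sc} proved the isomorphism for inner faithful actions of semisimple Hopf algebras with trivial homological determinant.

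For finite groups the outcome depends on the relations of $A$. By \cite{GKMW}, the isomorphism holds for a transposition acting on $\kk_{-1}[x,y]$, although it fails on $\kk[x,y]$. The automorphism $x \mapsto y$, $y\mapsto -x$ behaves in the opposite way, since it is a reflection of $\kk_{-1}[x,y]$ in the sense of \cite{KKZ}.

The results above all concern finite symmetry, whereas the groups of classical invariant theory are connected and reductive. For such groups $A$ is usually not a finite $A^G$-module, and much less is known. St-Pierre \cite{StP} proved a Hochster-Roberts theorem for very general quantizations of a polynomial ring. In this paper we settle Auslander's Theorem for all connected reductive groups acting on Cohen-Macaulay quantum polynomial rings, with no assumption that the algebra is a deformation of a commutative one.

To state the problem, let $G$ be a reductive group acting rationally on $A$ by graded automorphisms. Each finite-dimensional representation $U$ gives a {\sf module of covariants} $M_U=(U\tensor A)^G$, which is a right $A^G$-module. Restriction to invariants defines the {\sf Auslander maps}
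\[ \gamma_{U,W}: \Hom_A^G(U\tensor A, W\tensor A) \longrightarrow \Hom_{A^G}(M_U,M_W),\]
whose source is isomorphic to $M_{U^*\tensor W}$. We say that {\sf Auslander's Theorem holds} if all of these maps are bijective. When $G$ is finite, this is equivalent to bijectivity for $U=W=\kk G$, which is the usual statement.

For a representation $V$ of $G$, put $X=V^*=\Spec \Sym(V)$, and let $X^\circ$ be the set of points with closed orbit and trivial stabilizer. Following \v{S}penko and Van den Bergh \cite{SVdB}, we call $V$ {\sf generic} if $X\setminus X^\circ$ has codimension at least two. A faithful representation of a finite group is generic exactly when the group contains no reflections. Auslander's Theorem holds for $\Sym(V)$ when $V$ is generic, and this is a basic ingredient of the noncommutative resolutions constructed in \cite{SVdB}.

As in \cite{KKZ}, a {\sf quantum polynomial ring} is a noetherian AS regular domain of global dimension $n$ with Hilbert series $H_A(t)=(1-t)^{-n}$. It is {\sf Cohen-Macaulay (CM)} if every nonzero finitely generated graded left or right module $M$ has grade $j(M)=n-\GKdim M$, where $j(M)$ is the least $i$ with $\Ext^i_A(M,A)\neq 0$. Examples include skew polynomial rings, quantum matrix algebras, Sklyanin algebras, and homogenized Weyl and enveloping algebras.

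\begin{thm}\label{thm.main}
Let a connected reductive group $G$ act rationally, by graded automorphisms, on a CM quantum polynomial ring $A$. The following are equivalent:
\begin{enumerate}
\item Auslander's Theorem holds for $A$;
\item Auslander's Theorem holds for the commutative ring $\Sym(A_1)$;
\item the representation $A_1$ is generic.
\end{enumerate}
Moreover, the Auslander maps of $A$ are all injective if and only if some point of $A_1^*$ has closed orbit and trivial stabilizer.
\end{thm}

So neither of the two phenomena seen on $\kk_{-1}[x,y]$ can occur for a connected group. In Section \ref{sec.pert} we extend the pertinency $\p(A,G)$ to infinite groups, and we reduce Theorem \ref{thm.main} to the following computation.

\begin{thm}\label{thm.pert}
With $A$ and $G$ as in Theorem \ref{thm.main} and $X=A_1^*$, one has
\[ \min\{\p(A,G),2\} = \min\{\codim (X\setminus X^\circ),2\}.\]
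\end{thm}

Half of this result extends to quantum groups. We say that a cosemisimple Hopf algebra $K$ {\sf has the representation ring of $G$} if there is a ring isomorphism from its Grothendieck ring onto the representation ring $\cR(G)$ that sends each simple comodule to an irreducible representation of the same dimension. Examples are $\cO(G)$, its cocycle twists, and $\cO_q(G)$ for $q$ not a root of unity. The Auslander maps of a coaction are defined using coinvariants.

\begin{thm}\label{thm.hopf}
Let $K$ be a cosemisimple Hopf algebra with the representation ring of a connected reductive group $G$, coacting homogeneously on a CM quantum polynomial ring $A$. If the representation of $G$ corresponding to $A_1$ is generic, then Auslander's Theorem holds for the coaction.
\end{thm}

The lower bound on pertinency is proved in Section \ref{sec.generic}. It starts from the observation, used by Li and Zhu \cite{LZ} for finite groups, that the character of a module is a multiple of the character of $A$. For an infinite group the identity element no longer dominates Molien's formula. We instead compare $A$ with $\Sym(A_1)$, and show that a noncommutative divisor has the class of an effective commutative divisor. For the upper bound, in Section \ref{sec.upper}, we construct large $A$-modules without invariants. Examples are given in Section \ref{sec.ex}.

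We do not determine the pertinency when it exceeds two, and we do not treat disconnected groups of positive dimension. The CM hypothesis is used in both directions.

\section{Pertinency and characters}\label{sec.pert}

In this section we relate the Auslander maps to the growth of modules without invariants, and we compute the character of a quantum polynomial ring.

Let $A$ be a CM quantum polynomial ring of dimension $n$. Let $K$ be a cosemisimple Hopf algebra that coacts homogeneously on $A$ on the right. We write $M^K$ for the coinvariants of a comodule $M$, and we set $R=A^K$. A reductive group $G$ corresponds to the case $K=\cO(G)$.

An {\sf equivariant module} is a finitely generated graded right $A$-module $M$ with a homogeneous coaction of $K$ for which $M\tensor A\to M$ is colinear. Homomorphisms of all degrees are allowed in $\Hom$ and $\Ext$. We define the {\sf pertinency} by
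\[ \p(A,K)=n-\sup\{\GKdim C : C \neq 0 \text{ is equivariant and } C^K=0\}.\]
For a finite group this agrees with the definition in \cite{BHZ}, since the modules without invariants are the modules over $(A\#G)/(\sum_{g\in G} 1\#g)$.

The functor $(-)^K$ is exact. We have $A=R\oplus A'$ as $R$-bimodules, where $A'$ is the sum of the nontrivial isotypic components. Hence, if $M$ is equivariant and $N\subseteq M^K$ is an $R$-submodule, then $(NA)^K=N$. It follows that $R$ is right noetherian and that $M^K$ is a finitely generated $R$-module. For a group, the same argument applies on the left.

By cosemisimplicity, the minimal free resolution of an equivariant module $M$ can be chosen equivariantly. It is finite, and its terms are sums of modules $U\tensor A(-j)$ with $U$ a finite-dimensional comodule. Write $[M]=\sum_j [M_j]t^j$, with coefficients in the Grothendieck ring of $K$. Then
\begin{equation}\label{eq.euler}
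[M]=E_M\,[A]
\end{equation}
for a Laurent polynomial $E_M$ in $t$ with coefficients in that ring. In particular $H_M(t)$ is a Laurent polynomial divided by $(1-t)^n$, and $\GKdim M$ is the order of its pole at $t=1$.

The next result is the analogue of \cite[Theorem 0.3]{BHZ}; see also \cite{Buch}.

\begin{proposition}\label{prop.crit}
If $\p(A,K)\geq 1$, then all the Auslander maps are injective. If $\p(A,K)\geq 2$, then they are all bijective. When $K=\cO(G)$, both converses hold.
\end{proposition}

\begin{proof}
Consider the multiplication map $\epsilon: M_U\tensor_R A\to U\tensor A$. It is an isomorphism on coinvariants, so its kernel $L$ and its cokernel $C$ have no coinvariants. Under the adjunction
\[ \Hom_R(M_U,M_W)=\Hom_A^K(M_U\tensor_R A, W\tensor A),\]
the map $\gamma_{U,W}$ is composition with $\epsilon$. If $\p(A,K)\geq 1$, then $\Hom_A(C,A)=0$ by the CM property, so $\gamma_{U,W}$ is injective.

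Suppose that $\p(A,K)\geq 2$. Then also $\Hom_A(L,A)=0$ and $\Ext_A^1(C,A)=0$. So every equivariant map $M_U\tensor_R A\to W\tensor A$ has the form $\phi\epsilon$ for some $A$-linear map $\phi:U\tensor A\to W\tensor A$. It remains to see that $\phi$ is colinear. Let $\rho$ denote the coactions, and let $A$ act on $W\tensor A\tensor K$ through $\rho:A\to A\tensor K$. This module is free, because the antipode of $K$ is bijective, and so $h\tensor a\mapsto \sum a_{(0)}\tensor ha_{(1)}$ is an isomorphism $K\tensor A\to A\tensor K$. The map $\rho\phi-(\phi\tensor 1)\rho$ is $A$-linear and vanishes on the image of $\epsilon$. It therefore factors through $C$, and so it is zero.

Now let $K=\cO(G)$. Let $C$ be equivariant with $C^G=0$, and let $F_\bullet$ be its equivariant minimal resolution. The complex $\Hom_A^G(F_\bullet,W\tensor A)$ has cohomology $(W\tensor \Ext_A^i(C,A))^G$. The Auslander maps send it to $\Hom_R(F_\bullet^G,M_W)$, which has no cohomology in degrees $0$ and $1$ because $F_2^G\to F_1^G\to F_0^G\to 0$ is exact. The representation $W$ is arbitrary. So injectivity of the Auslander maps gives $j(C)\geq 1$, and bijectivity gives $j(C)\geq 2$. Now apply the CM property.
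\end{proof}

For the rest of the paper, $G$ is a connected reductive group with maximal torus $T$, and $K$ has the representation ring of $G$. We let $V$ be the representation of $G$ corresponding to $A_1$, and we set $S=\Sym(V)$ and $X=\Spec S$.

\begin{lemma}\label{lem.char}
We have $[A]=[S]$ in $\cR(G)[[t]]$. Moreover, $\Tor_i^A(\kk,\kk)$ is concentrated in degree $i$ and has class $[\ext^iV]$.
\end{lemma}

\begin{proof}
Restriction to $T$ embeds $\cR(G)$ in a ring of Laurent polynomials $\ZZ[z_1^{\pm1},\dots,z_r^{\pm1}]$. By \eqref{eq.euler}, the polynomial $E(z,t)=E_{\kk}$ is the inverse of $[A]$. It satisfies $E(z,0)=1$ and $E(1,t)=(1-t)^n$.

Let the $z_i$ be complex numbers of modulus one. The character of $A_j$ then has absolute value at most $\dim A_j$, so $[A]$ converges for $|t|<1$, and $E(z,t)$ has no zeros in that disc. By Jensen's formula, $E$ has Mahler measure one. By a theorem of Boyd \cite{Bo}, an integral Laurent polynomial of Mahler measure one is, up to sign and a monomial factor, a product of cyclotomic polynomials evaluated at monomials.

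Write the factors of $E$ as $\Phi_m(z^wt^a)$ with $a\geq 0$. Since $E(z,0)=1$, no factor has $a=0$. Since $\Phi_m(t^a)$ divides $(1-t)^n$, every factor has $m=a=1$. Thus $E=\prod_{i=1}^n(1-z^{w_i}t)$. The coefficient of $t$ shows that the $w_i$ are the weights of $V$, and the first claim follows.

Let $\ell$ be the degree of the one-dimensional space $\Tor^A_n(\kk,\kk)$. The space $\Tor^A_i(\kk,\kk)$ lies in degrees at least $i$. By the AS condition the minimal resolution of $\kk$ is self-dual, so this space also lies in degrees at most $\ell-n+i$. Hence $E(1,t)$ has degree $\ell$, and $\ell=n$. The second claim follows by comparing coefficients in $E$.
\end{proof}

\section{Generic actions}\label{sec.generic}

In this section we prove the lower bound on pertinency, and with it Theorem \ref{thm.hopf}. We need two commutative lemmas. The first describes the second coefficient of a Hilbert series in terms of divisors, as in \cite{BCB}.

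Let $B\neq \kk$ be a finitely generated, commutative, normal, connected graded domain. For a finitely generated graded $B$-module $N$, define $\deg N$ by
\[ H_N(t)/H_B(t)=\rank N+(\deg N)(1-t)+O((1-t)^2).\]
For example, $\deg B(-j)=-j$.

\begin{lemma}\label{lem.deg}
Let $N$ and $N'$ be finitely generated graded $B$-modules.
\begin{enumerate}
\item If a map $N\to N'$ of degree zero is an isomorphism at all height one primes, then $\deg N=\deg N'$.
\item If $N$ is torsion-free of rank $r$, then $\deg \ext^rN=\deg N$.
\item If $N$ and $N'$ are torsion-free of rank one, then $\deg(N\tensor_B N')=\deg N+\deg N'$.
\item If $I$ is a graded ideal of height one, then $\deg I<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A graded torsion module $Q$ has a filtration by shifts of prime factor rings. This gives $\deg Q=\sum_{\mathfrak q}\operatorname{length}(Q_{\mathfrak q})\deg(B/\mathfrak q)$, where the sum is over the graded primes of height one, and each $\deg(B/\mathfrak q)$ is positive. Parts (1) and (4) follow.

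Parts (2) and (3) are clear for free modules. In general, choose graded free submodules $F\subseteq N$ and $F'\subseteq N'$ of full rank. Over the discrete valuation ring $B_{\mathfrak q}$, the colength of $\ext^rF$ in $\ext^r N$ equals that of $F$ in $N$. In rank one, the colength of $F\tensor F'$ in $N\tensor N'$ is the sum of the two colengths. Now apply the formula for $\deg Q$.
\end{proof}

By Luna's slice theorem \cite{Lu}, the set $X^\circ$ is the preimage of an open subset $Y^\circ$ of $Y=\Spec S^G$, and $\pi:X^\circ\to Y^\circ$ is a principal $G$-bundle. Over $Y^\circ$, the module $(U\tensor S)^G$ is the vector bundle associated to $U$. In particular, it has rank $\dim U$ whenever $X^\circ$ is nonempty.

\begin{lemma}\label{lem.det}
Suppose that $V$ is generic, and let $H$ be either $G$ or its derived subgroup $G'$. Let $U$ be a representation of $G$ of dimension $r$, and let $\chi,\chi'$ be characters of $G$. Then $(U\tensor S)^H$ has rank $r$, and the natural maps
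\begin{align*}
\ext^r(U\tensor S)^H &\longrightarrow (\det U\tensor S)^H,\\
(\chi\tensor S)^H\tensor_{S^H}(\chi'\tensor S)^H &\longrightarrow (\chi\chi'\tensor S)^H
\end{align*}
are isomorphisms at all height one primes of $S^H$.
\end{lemma}

\begin{proof}
A point of $X^\circ$ has closed $G'$-orbit and trivial stabilizer in $G'$, so $V$ is also generic for $G'$. We may therefore assume that $H=G$. Both maps are isomorphisms over $Y^\circ$, so it suffices to show that $Y^\circ$ meets every prime divisor $D$ of $Y$. As $Y$ is normal, $D$ is defined by one equation near a general point. As $\pi:X\to Y$ is surjective, $\pi^{-1}(D)$ has a component of codimension one. This component meets $X^\circ$.
\end{proof}

\begin{proposition}\label{prop.lower}
If $X^\circ$ is nonempty, then $\p(A,K)\geq 1$. If $V$ is generic, then $\p(A,K)\geq 2$.
\end{proposition}

\begin{proof}
We may assume that $G\neq 1$. Then $X$ has a nonzero closed orbit, so $S^G\neq\kk$. Let $C$ be an equivariant $A$-module, and write
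\[ E_C=\sum_i \varepsilon_i[U_i]t^{j_i},\qquad \varepsilon_i=\pm1.\]
Set $N_i=U_i\tensor S(-j_i)$. By \eqref{eq.euler} and Lemma \ref{lem.char},
\begin{equation}\label{eq.transfer}
[C]=\sum_i\varepsilon_i[N_i].
\end{equation}
Taking multiplicities of the trivial representation gives $H_{C^K}=\sum_i\varepsilon_iH_{N_i^G}$. Hence $H_{C^K}/H_{S^G}$ and $H_C/H_A$ both take the value $\sum_i\varepsilon_i\dim U_i$ at $t=1$. If $\GKdim C=n$, this value is positive and $C^K\neq 0$. This proves the first claim.

Now suppose that $V$ is generic and that $\GKdim C=n-1$, so that $\sum_i\varepsilon_i\dim U_i=0$. We must show that $C^K\neq 0$. Let $\Lambda$ be the direct sum of $\ZZ$ and the character group of $G$, written additively. A homogeneous semi-invariant has a {\sf weight} in $\Lambda$, consisting of its degree and its character. Define
\[ \kappa=-\sum_i\varepsilon_i\,(j_i\dim U_i,\ \det U_i)\in\Lambda,\]
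and let $e$ be its first coordinate. Then $H_C/H_A=e(1-t)+O((1-t)^2)$, so $e>0$.

We claim that a positive multiple of $\kappa$ is the weight of a nonzero semi-invariant $f\in S$. The ring $S^{G'}$ is finitely generated and is graded by $\Lambda$, and its homogeneous elements are the homogeneous semi-invariants. Their weights span a rational polyhedral cone $\mathcal C$, which is pointed because the degree is positive on $\mathcal C\setminus\{0\}$.

Let $\xi:\Lambda\to\ZZ$ be any homomorphism that is positive on $\mathcal C\setminus\{0\}$. It makes $S^{G'}$ a connected graded ring and each $N_i^{G'}$ a finitely generated graded module. We write $H^\xi$ for Hilbert series with respect to this grading. By \eqref{eq.transfer},
\[ \sum_i\varepsilon_iH^\xi_{N_i^{G'}}(t)=\sum_{(j,\chi)\in\Lambda}m_{j,\chi}\,t^{\xi(j,\chi)},\]
where $m_{j,\chi}\geq0$ is the multiplicity of $\chi$ in $[C_j]$. The left side is therefore nonnegative for $0<t<1$.

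On the other hand, $G'$ acts trivially on $\det U_i$. So $(\det U_i\tensor S(-j_i\dim U_i))^{G'}$ is free on one generator of weight $(j_i\dim U_i,\det U_i)$. By Lemmas \ref{lem.deg} and \ref{lem.det},
\[ \sum_i\varepsilon_iH^\xi_{N_i^{G'}}(t)\big/H^\xi_{S^{G'}}(t)=\xi(\kappa)(1-t)+O((1-t)^2).\]
Thus $\xi(\kappa)\geq 0$. Since this holds for every such $\xi$, we have $\kappa\in\mathcal C$. A suitable product of semi-invariants then has weight $m\kappa$ for some integer $m>0$, which proves the claim.

Return to the standard grading on $S^G$, and put $\delta(j,\chi)=-\deg\,(\chi\tensor S(-j))^G$. By Lemmas \ref{lem.deg} and \ref{lem.det}, the function $\delta$ is additive on $\Lambda$, and
\[ H_{C^K}(t)/H_{S^G}(t)=\delta(\kappa)(1-t)+O((1-t)^2).\]
Also $m\,\delta(\kappa)=-\deg\,(fS)^G$. The function $f$ has positive degree, so its zero set is a nonempty $G$-stable hypersurface. This hypersurface meets $X^\circ$, and its image in $Y^\circ$ is a divisor. Hence $(fS)^G$ is an ideal of height one, and $\delta(\kappa)>0$ by Lemma \ref{lem.deg}(4). We conclude that $C^K\neq 0$.
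\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hopf}]
Combine Propositions \ref{prop.lower} and \ref{prop.crit}.
\end{proof}

\section{Upper bounds on pertinency}\label{sec.upper}

In this section $K=\cO(G)$, so that $V=A_1$. For each way in which $V$ can fail to be generic, we construct a large equivariant module without invariants.

We begin with a substitute for the coordinate ring of a linear subspace of $X$. The construction is modelled on Verma modules; compare the standard modules of \cite{BLPW}. Fix a cocharacter $\lambda$ of $T$. For an integer $w$, let $V_{<w}$ be the sum of the weight spaces of $V$ of $\lambda$-weight less than $w$.

\begin{lemma}\label{lem.verma}
Let $\Delta=A/V_{<w}A$. Then $\Tor_i^A(\Delta,\kk)$ is concentrated in degree $i$ and is isomorphic to $\ext^iV_{<w}$ as a $T$-module. Consequently, $\Delta\cong S/V_{<w}S$ as graded $T$-modules.
\end{lemma}

\begin{proof}
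The second statement follows from the first and Lemma \ref{lem.char}. The first is clear for $w\ll0$. We assume both statements for $w$ and prove the first for $w+1$.

In this proof, the \emph{weight} of an element is its $\lambda$-weight minus $w$ times its degree, and $N_{[j]}$ denotes the part of $N$ of weight $j$. Write $V=V^-\oplus V^0\oplus V^+$ according to the sign of the weight, and put $c=\dim V^-$ and $r=\dim V^0$. Then $\Delta=A/V^-A$ has projective dimension $c$, and all its weights are nonnegative.

It follows that $V^-A$ contains all elements of $A$ of negative weight, so it is stable under left multiplication by $A_{[0]}$. Hence $B=\Delta_{[0]}$ is a factor ring of $A_{[0]}$, and $\Delta$ is a $(B,A)$-bimodule. By the finiteness statements at the start of Section \ref{sec.pert}, applied to the one-dimensional torus defining the weights, $B$ is noetherian and each $\Delta_{[j]}$ is a finitely generated left $B$-module.

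We first resolve the trivial $B$-module. Let $F_\bullet$ be the minimal resolution of the left $A$-module $\kk$. Then $\Delta\tensor_AF_\bullet$ is a complex of left $B$-modules, and by Lemma \ref{lem.char} its terms are $\Delta\tensor\ext^iV$. The least weight occurring in $\ext V$ is that of $\ext^cV^-$. The part of the complex of this weight has terms
\[ B\tensor\ext^cV^-\tensor\ext^{i-c}V^0,\qquad c\leq i\leq c+r,\]
where the $i$th term is generated in degree $i$. By the inductive hypothesis, the only homology of this part is $\ext^cV^-$, in position $c$. Up to a shift, we have found a linear free resolution of the left $B$-module $\kk$. So $\Tor_i^B(\kk,\kk)\cong\ext^iV^0$, concentrated in degree $i$.

Let $L_\bullet$ be the minimal resolution of the right $B$-module $\kk$, and set $Q_\bullet=L_\bullet\tensor_B\Delta$. This is a complex of right $A$-modules of length $r$, with terms $\ext^iV^0\tensor\Delta$, and
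\[ H_0(Q_\bullet)=A/(V^-+V^0)A=A/V_{<w+1}A.\]
We will show that $Q_\bullet$ has no other homology.

Let $N$ be any homology module of $Q_\bullet$. It is finitely generated over $A$ and has nonnegative weights. Its weight spaces $\Tor_i^B(\kk,\Delta_{[j]})$ are finite-dimensional. Let $h(z,t)$ be its Hilbert series, with $z$ recording the weight. By \eqref{eq.euler} and Lemma \ref{lem.char}, the product $h\prod_\omega(1-z^\omega t)$ is a Laurent polynomial, where $\omega$ runs over the weights of $V$ with multiplicity.

For each $\omega\leq0$, every line in the direction $(\omega,1)$ contains only finitely many exponents of $h$. This property is preserved under multiplication by Laurent polynomials. Moreover, if $g$ has this property and $g\cdot(1-z^\omega t)$ is a Laurent polynomial for some $\omega\leq 0$, then $g$ is a Laurent polynomial. We may therefore cancel the factors with $\omega\leq0$ one at a time, and so $h\prod_{\omega>0}(1-z^\omega t)$ is a Laurent polynomial. Setting $z=1$ gives $\GKdim N\leq n-c-r$.

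By the CM property, all homology modules of $Q_\bullet$ have grade at least $c+r$. Hence $\RHom_A(Q_\bullet,A)$ has no cohomology in degrees below $c+r$. It has none in degrees above $c+r$, since $Q_\bullet$ has length $r$ and its terms have projective dimension $c$. So its cohomology is a single left module $N'$, in degree $c+r$. The Euler characteristic of $Q_\bullet$ is $(1-t)^{c+r}H_A(t)$, and dualizing free resolutions gives
\[ H_{N'}(t)=(-1)^{c+r}(1-t^{-1})^{c+r}H_A(t).\]
Thus $\GKdim N'=n-c-r$ and $j(N')=c+r$. Dualizing once more yields
\[ H_i(Q_\bullet)\cong\Ext_{A}^{c+r-i}(N',A)=0\quad\text{for } i>0.\]

Finally, the resolution $Q_\bullet$ gives a spectral sequence converging to $\Tor^A(A/V_{<w+1}A,\kk)$, whose first page has terms $\ext^iV^0\tensor\ext^jV^-$ in internal degree $i+j$. The differentials preserve the internal degree and lower $i+j$ by one, so they vanish. This completes the induction.
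\end{proof}

Let $Z_\lambda\subseteq X$ be the subspace defined by the vanishing of $V_{<0}$. It consists of the points $x$ for which $\lambda(s)x$ has a limit as $s\to\infty$. The next proof follows the parabolic induction used in \cite{SVdB}, with Lemma \ref{lem.verma} in place of the Koszul complex of $Z_\lambda$.

\begin{proposition}\label{prop.unstable}
For every nontrivial cocharacter $\lambda$ of $T$, one has $\p(A,G)\leq\codim GZ_\lambda$.
\end{proposition}

\begin{proof}
Let $P$ be the parabolic subgroup whose Lie algebra is the part of $\operatorname{Lie}G$ of nonpositive $\lambda$-weight, and let $\mathfrak u$ be its nilradical. Then $P$ preserves $V_{<0}$, so it acts on $\Delta_A=A/V_{<0}A$ and on $\Delta_S=S/V_{<0}S=\kk[Z_\lambda]$. An inner product invariant under the Weyl group converts a multiple of $\lambda$ into a character $\theta$ of $P$. It satisfies $\langle\theta,\lambda\rangle>0$, and the associated line bundle on $G/P$ is ample. We use the basic properties of the functors $R^i\Ind_P^G$ found in \cite[Chapters I.4, I.5, and II.4]{J}.

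The variety $G\times^PZ_\lambda$ is closed in $G/P\times X$. It is therefore projective over $X$, with image $GZ_\lambda$. The module $R^i\Ind_P^G(\theta\tensor\Delta_S)$ is the $i$th cohomology of the relatively ample line bundle defined by $\theta$ on this variety. After replacing $\theta$ by a large multiple, these modules vanish for $i>0$, and for $i=0$ we obtain a finitely generated $S$-module $C_S$ with support $GZ_\lambda$.

Set $C^i=R^i\Ind_P^G(\theta\tensor\Delta_A)$. By the tensor identity, these are graded right $A$-modules with a compatible action of $G$. They are finitely generated, for the following reason. Any finitely generated $P$-equivariant graded module is a quotient of some $U\tensor A$, with $U$ a finite-dimensional graded $P$-module, and the kernel is again finitely generated. The module $R^i\Ind_P^G(U\tensor A)\cong (R^i\Ind_P^GU)\tensor A$ is finitely generated, and $R^i\Ind_P^G=0$ for $i>\dim G/P$. The claim follows by descending induction on $i$.

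We have $(C^i)^G=H^i(P,\theta\tensor\Delta_A)$. This is a subquotient of the part of $\ext^i\mathfrak u^*\tensor\theta\tensor\Delta_A$ of $\lambda$-weight zero. By Lemma \ref{lem.verma}, all $\lambda$-weights of that space are positive. Hence $(C^i)^G=0$ for all $i$.

By the same lemma, the $P$-modules $\Delta_A$ and $\Delta_S$ have the same composition factors in each degree. Therefore $\sum_i(-1)^iH_{C^i}(t)=H_{C_S}(t)$. The right side is nonzero and has a pole of order $\dim GZ_\lambda$ at $t=1$. So some $C^i$ is nonzero with $\GKdim C^i\geq\dim GZ_\lambda$.
\end{proof}

Call a point of $X$ {\sf stable} if its orbit is closed and its stabilizer is finite. By the Hilbert-Mumford criterion \cite[Chapter 2]{MFK}, the points that are not stable form the union of the closed sets $GZ_\lambda$ with $\lambda$ nontrivial. Only finitely many of these sets are distinct.

\begin{proposition}\label{prop.finite}
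Let $D$ be an irreducible component of $X\setminus X^\circ$ that contains a stable point. If $\codim D\leq 1$, then $\p(A,G)\leq\codim D$.
\end{proposition}

\begin{proof}
Suppose first that $D=X$. Then a general fibre of $\pi:X\to Y$ is an orbit $G/H$ with $H$ finite and nontrivial. For a faithful representation $U$, the module $(U\tensor S)^G$ has rank $\dim U^H<\dim U$. By Lemma \ref{lem.char}, the quotient $H_{M_U}/H_R$ tends to $\dim U^H$ as $t\to1$. Every graded free $R$-submodule of $M_U$ thus has rank at most $\dim U^H$. Let $F$ be one of maximal rank.

Each homogeneous $m\in M_U$ satisfies $ma\in F$ for some nonzero homogeneous $a\in R$. So $M_UA/FA$ is a quotient of a finite sum of shifts of modules $A/aA$, and it has GK dimension less than $n$. The module $FA$ is generated by fewer than $\dim U$ elements. It follows that $C=(U\tensor A)/M_UA$ has GK dimension $n$. Since $C^G=0$, we obtain $\p(A,G)=0$.

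Now suppose that $\codim D=1$, so that $X^\circ$ is nonempty. As $G$ is connected, $D$ is the zero set of an irreducible homogeneous semi-invariant $f\in S$. Let $\chi$ be its character. The stable smooth points of $D$ whose stabilizer has the least possible order form a dense open subset of $D$. Let $x$ be such a point, with stabilizer $H\neq 1$, and let $N$ be an $H$-stable complement to the tangent space of $Gx$.

By the slice theorem, the points of $x+N$ near $x$ have stabilizer contained in $H$. Those on $D$ have stabilizer equal to $H$, by minimality. So $H$ acts trivially on the hyperplane $N\cap T_xD$ of $N$. It does not act trivially on $N$, because $X^\circ$ is dense. Hence $H$ acts nontrivially on $T_xX/T_xD$, whose dual is spanned by $df_x$. This means that $\chi$ is nontrivial on $H$. Every semi-invariant on $D$ with character $\chi$ must therefore vanish at $x$. Since such points are dense in $D$, we get $(\chi^{-1}\tensor S/fS)^G=0$.

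By Lemma \ref{lem.char}, there is a nonzero semi-invariant $f'\in A$ with the same degree and character as $f$. As $A$ is a domain, $[A/f'A]=[S/fS]$. So $\chi^{-1}\tensor A/f'A$ has GK dimension $n-1$ and has no invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pert}]
Put $c=\codim(X\setminus X^\circ)$. Proposition \ref{prop.lower} gives $\p(A,G)\geq\min\{c,2\}$. Suppose that $c\leq1$, and let $D$ be a component of $X\setminus X^\circ$ of codimension $c$. If $D$ contains a stable point, then $\p(A,G)\leq c$ by Proposition \ref{prop.finite}. Otherwise $D\subseteq GZ_\lambda$ for some nontrivial $\lambda$, and $\p(A,G)\leq c$ by Proposition \ref{prop.unstable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Proposition \ref{prop.crit} and Theorem \ref{thm.pert} give the equivalence of (1) and (3), as well as the statement on injectivity. Applying this equivalence to the CM quantum polynomial ring $\Sym(A_1)$ shows that (2) and (3) are equivalent.
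\end{proof}

\section{Examples}\label{sec.ex}

In this section we make the criterion explicit for tori and for some classical actions, and we apply Theorem \ref{thm.hopf} to quantum Grassmannians.

\begin{corollary}
Let a nontrivial torus $T$ act on a CM quantum polynomial ring $A$, with weights $w_1,\dots,w_n$ on $A_1$. Then Auslander's Theorem holds if and only if any $n-1$ of the $w_i$ generate the character group of $T$ as a monoid.
\end{corollary}

\begin{proof}
A point of $X$ lies in $X^\circ$ exactly when the weights of its nonzero coordinates generate the character group as a monoid. So $A_1$ is generic exactly when the stated condition holds.
\end{proof}

The table below treats three classical families, with $m\geq2$. Each row applies to every CM quantum polynomial ring with an action of $G$ that has the given representation in degree one. Trivial summands may be added to $A_1$ without changing the answer.

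\begin{center}
\begin{tabular}{|c|c|c|} \hline
$G$ & $A_1$ & Auslander's Theorem holds iff \\ \hline
$\SL_m$ & $(\kk^m)^{\oplus a}$ & $a>m$ \\ \hline
$\GL_m$ & $(\kk^m)^{\oplus a}\oplus((\kk^m)^*)^{\oplus b}$ & $\min\{a,b\}>m$ \\ \hline
$\PGL_m$ & $\mathfrak{sl}_m^{\oplus a}$ & $(m-1)(a-1)\geq 2$ \\ \hline
\end{tabular}
\end{center}

In the first two rows, $X^\circ$ is the set where the matrices involved have rank $m$. An $m\times a$ matrix with $a\geq m$ drops rank in codimension $a-m+1$. In the last row, $X^\circ$ is the set of tuples with no common proper nonzero invariant subspace. For $a\geq 1$ its complement has codimension $(m-1)(a-1)$.

\begin{example}
Let $A$ be generated by $x_{ij}$, for $1\leq i\leq m$ and $1\leq j\leq a$, where two generators commute if they have the same second index and anticommute otherwise. For $m=1$ this is the ring $\kk_{-1}[x_1,\dots,x_a]$ studied in \cite{GKMW}. For $m\geq2$, the group $\SL_m$ acts through the first index, and Auslander's Theorem holds if and only if $a>m$.
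\end{example}

Let $q\in\kk^\times$ be a scalar that is not a root of unity. The algebra $\cO_q(M_{a,m})$ of quantum matrices is a CM quantum polynomial ring; see \cite{LS}. The Hopf algebra $\cO_q(\SL_m)$ coacts on it on the right. For $a\geq m$, the ring of coinvariants is the quantum Grassmannian, generated by the maximal quantum minors \cite{KLR}. Theorem \ref{thm.hopf} and the first row of the table give the following.

\begin{corollary}
Let $a>m\geq2$, let $A=\cO_q(M_{a,m})$, and let $K=\cO_q(\SL_m)$. For all finite-dimensional $K$-comodules $U$ and $W$, every homomorphism $M_U\to M_W$ of modules over the quantum Grassmannian $A^K$ extends uniquely to a colinear homomorphism of $A$-modules $U\tensor A\to W\tensor A$.
\end{corollary}

Proposition \ref{prop.unstable} bounds the pertinency above by the codimension of the set of non-stable points, however large that codimension is. Our lower bound stops at two.

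\begin{question}
In the setting of Theorem \ref{thm.main}, is it always true that $\p(A,G)\geq\codim(X\setminus X^\circ)$?
\end{question}

\end{document}
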